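\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,amscd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\Cbar}{{\overline C}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\LL}{{\mathfrak L}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\HH}{H}
\newcommand{\defi}[1]{\textsf{#1}}
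\numberwithin{equation}{section}

\title{The hyperelliptic involution and two torsion in the Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Creutz and Viray used corestrictions of quaternion algebras to present the $2$-torsion in the Brauer group of a hyperelliptic curve that has a rational Weierstrass point or is defined over a $C_1$ field. We give a short proof by comparing residues on the projective line. Over any field of characteristic not $2$, it shows that their algebras give, modulo constants, exactly the $2$-torsion classes whose representatives are fixed by the hyperelliptic involution, and that all relations come from divisors. Their surjectivity theorems follow, and one exceptional case in their description of the relations is corrected.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi\colon C\to\PP^1$ be a double cover, where $C$ is a smooth, projective, geometrically integral curve over a field $K$ in which $2\ne0$. An element of the \defi{Brauer group} $\Br C$ is the class of an everywhere unramified central simple algebra over the function field $\kk(C)$. To compute with such an element one needs to write the algebra down. Presentations of the $2$-torsion by generators and relations go back to \cite{CG} for elliptic curves and to \cite{RTY} for hyperelliptic ones.

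Creutz and Viray \cite{CV} treated arbitrary double covers. They attached an algebra to each invertible function on the branch locus, studied the relations among these algebras, and proved that the algebras exhaust the $2$-torsion, modulo constants, if $\pi$ has a rational branch point or if $(\Br K)[2]=0$. Their results have been applied to surfaces \cite{CV2} and to the computation of Brauer--Manin obstructions \cite{CS}; similar algebras on plane quartics appear in \cite{BC}. The purpose of this paper is to derive these results from a single exact sequence, whose proof does not involve the Jacobian.

The starting point is that the algebras of \cite{CV} are defined over $K(x)$, and so are fixed by the hyperelliptic involution $\iota$. This is a real restriction. Take $C: y^2=x^4+1$ over $\Q$ and $\calA=(-1,y)_2$. The poles of $y$ are double and $-1$ is a square at its zeros, so $\calA\in(\Br C)[2]$. But $\iota\calA-\calA=(-1,-1)_2$, which is nonzero on $C$ because $C$ has a rational point. Thus the construction misses $\calA$, even modulo constants. We will see that there is no other restriction.

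\subsection{Construction of the algebras}
Write $C$ as $y^2=cf(x)$, with $c\in K^\times$ and $f$ monic and separable. Call $C$ \defi{odd} or \defi{even} according to the parity of $\deg f$. In the odd case we choose coordinates so that $c=1$. Let $\Omega\subset C$ be the ramification locus, let $L=K[x]/(f)$, and let $\alpha\in L$ be the image of $x$. For $\ell\in L^\times$ put
\[
 \Gamma(\ell)=\Cor_{L(x)/K(x)}\bigl((\ell,x-\alpha)_2\bigr),
 \qquad
 \gamma'(\ell)=\Res_{\kk(C)/K(x)}\Gamma(\ell).
\]
Since corestriction commutes with base change, $\gamma'$ is the map of the same name in \cite{CV}.

Let $\LL=L^\times/K^\times L^{\times2}$. If $C$ is even and $a\in K^\times$, let $\LL_a\subseteq\LL$ consist of the classes with norm in $K^{\times2}\cup aK^{\times2}$. If $C$ is odd, put $\LL_1=\LL_c=\LL$. (In the odd case $\ell\mapsto\ell\Norm_{L/K}(\ell)$ identifies $\LL$ with the kernel of the norm on $L^\times/L^{\times2}$, which is the description used in \cite{CV}.)

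A divisor on $C$ is \defi{good} if its support contains no zero of $y$. For a good divisor $D$, let $h_D\in K(x)^\times$ be the quotient of monic polynomials whose divisor agrees with $\pi_*D$ away from $\infty$. Then $D\mapsto h_D(\alpha)$ induces the descent map of \cite{Sch,PS},
\[
 x-\alpha\colon\Pic C\longrightarrow\LL
\]
(see Lemma~\ref{lem:move}). Divisors supported above $\infty$ have trivial image.

\subsection{Statement of the results}
Let $\Br_0C$ be the group of \defi{constant} classes, that is, the image of $\Br K$ in $\Br C$.

\begin{theorem}\label{thm:main}
For $\ell\in L^\times$, the class $\gamma'(\ell)$ is unramified exactly when $\ell$ represents an element of $\LL_c$. Moreover, $\gamma'$ induces a homomorphism $\gamma$ which fits into an exact sequence
\[
 \frac{\Pic C}{2\Pic C}\xrightarrow{\ x-\alpha\ }\LL_c
 \xrightarrow{\ \gamma\ }\left(\frac{\Br C}{\Br_0C}\right)[2]
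 \xrightarrow{\ \calA\,\mapsto\,\iota\calA-\calA\ }(\Br_0C)[2].
\]
\end{theorem}

This contains \cite[Theorems 1.1 and 1.2]{CV} and determines both the kernel and the image of $\gamma$. From it we deduce the next four statements, which are Theorems 1.5--1.8 of \cite{CV}. Here $J$ is the Jacobian of $C$.

\begin{theorem}\label{thm:C1}
Suppose that $(\Br K)[2]=0$, as is the case for a $C_1$ field. Then the following sequence is exact:
\[
 \frac{\Pic C}{2\Pic C}\xrightarrow{x-\alpha}\LL_c
 \xrightarrow{\ \gamma\ }\left(\frac{\Br C}{\Br_0C}\right)[2]\to0.
\]
\end{theorem}

\begin{theorem}\label{thm:partition}
Suppose that $\Omega(\Kbar)$ is the disjoint union of two sets of odd size which are preserved or exchanged by each Galois automorphism. Then the following sequence is exact:
\[
 0\to J(K)/2J(K)\xrightarrow{x-\alpha}\LL_1
 \xrightarrow{\ \gamma\ }\left(\frac{\Br C}{\Br_0C}\right)[2]\to0.
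\]
\end{theorem}

\begin{theorem}\label{thm:odd}
Suppose that $C$ is odd, and let $\Br^0C\subseteq\Br C$ be the kernel of evaluation at the point above $\infty$. Then $\gamma'$ takes values in $\Br^0C$ and gives an exact sequence
\[
 0\to J(K)/2J(K)\xrightarrow{x-\alpha}\LL_1\longrightarrow(\Br^0C)[2]\to0.
\]
\end{theorem}

\begin{theorem}\label{thm:local}
Let $K$ be a number field and suppose that $C(K_v)\neq\emptyset$ for every place $v$. If $\calA\in\Br C$ becomes constant over every $K_v$ and $2\calA\in\Br_0C$, then the class of $\calA$ lies in $\gamma(\LL_c)$.
\end{theorem}

We also recover the cohomological description of $\gamma(\LL_1)$ given in \cite[Proposition 5.1]{CV}; see Proposition~\ref{prop:Upsilon}.

\begin{remark}\label{rem:correction}
Theorem~\ref{thm:main} says that $\ker(\gamma)/\operatorname{im}(x-\alpha)$ is always trivial. This agrees with \cite[Theorem 1.4]{CV} unless $\Pic^1C=\emptyset\ne\Pic^1_C(K)$, in which case the quotient is stated there to be $\LL_c/\LL_1$. The argument given there yields only an upper bound in that case. In \S\ref{sec:example} we give a curve for which the stated equality fails. All references to \cite{CV} are to the arXiv version.
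\end{remark}

\subsection{Outline of the proofs}
The method of \cite{CV} is to compute a cocycle for the image of $\gamma'(\ell)$ in $\HH^1(K,\Pic\Cbar)$ and to match it, through the Weil pairing, with the descent theory of \cite{Sch,PS}. Classes in $\LL_c\setminus\LL_1$ then need separate arguments, which rely on the existence and classification of $2$-coverings.

We work instead with the quadratic extension $\kk(C)/K(x)$. A class fixed by $\iota$ comes from $K(x)$, where it is unique up to a symbol $(cf,h)_2$. If the class is unramified on $C$, a suitable $h$ removes all finite residues except those at the roots of $f$, and the remaining residues are the required $\ell$. The freedom left in the choice of $h$ gives the relations. This is done in \S\S\ref{sec:residues}--\ref{sec:main}, using only Hilbert's Theorem 90 and the standard properties of residues. Surjectivity of $\gamma$ then means that the constant $\iota\calA-\calA$ always vanishes. If there is a rational Weierstrass point, for instance, one sees this by evaluating at that point. Theorems~\ref{thm:C1}--\ref{thm:local} are proved in \S\ref{sec:proofs}. None of the theorems depends on the last two sections.

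The strategy of pulling back ramified classes from the base is not new, and the closest precedent is the work of Ingalls, Obus, Ozman and Viray \cite{IOOV}. Extending a result of van Geemen \cite{vG}, they obtain the invariant Brauer classes on a cyclic cover of $\PP^2$ over a separably closed field in this way, with relations coming from the Picard group. Skorobogatov \cite{Sko} uses Gysin sequences to construct and study a related map for double covers of smooth varieties. What we add is that on $\PP^1$, over an arbitrary field, this strategy and the invariant $\iota\calA-\calA$ give all of the theorems above. The residue computation in Lemma~\ref{lem:compare} follows \cite[Proposition 2.3]{CV}, where it is used in one direction only, and the evaluation at infinity in the proof of Theorem~\ref{thm:odd} follows \cite[Lemma 2.7]{CV}. Both are proved in full below.

\subsection{Notation}
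Put $F=K(x)$ and $E=\kk(C)=F(\sqrt{cf})$. Without subscripts, $\Res$, $\Cor$ and $\Norm$ refer to $E/F$. We write $(a,b)_2$ for the Brauer class of a quaternion algebra. The letter $p$ stands for a monic irreducible polynomial in $K[x]$, and also for the corresponding closed point of $\PP^1$, with valuation $v_p$ and residue field $\kk(p)$. Thus $L=\prod_{p\mid f}\kk(p)$, and $\ell\in L$ has components $\ell_p$. A function $h\in F^\times$ is \defi{prime to $f$} if $v_p(h)=0$ for all $p\mid f$; then $h(\alpha)\in L^\times$.

Let $\Kbar$ be a separable closure of $K$ and let $\Cbar=C_\Kbar$. We write $\Pic C$ for the group of classes of $K$-rational divisors, and $\Pic_C(K)$ for the possibly larger group of Galois-invariant classes on $\Cbar$. A superscript indicates the degree. Finally, $\mm=\pi^*(\infty)$.

\section{Restriction, corestriction and residues}\label{sec:residues}

Let $X$ be a smooth integral curve over $K$. Then $\Br X$ is a subgroup of the torsion group $\Br\kk(X)$. A $2$-primary class $\calB\in\Br\kk(X)$ has a residue $\partial_P\calB\in\HH^1(\kk(P),\Q/\Z)$ at each closed point $P$, and almost all of these vanish. We identify the $2$-torsion of $\HH^1(\kk(P),\Q/\Z)$ with $\kk(P)^\times/\kk(P)^{\times2}$. We use the following textbook facts about $2$-primary classes; see \cite[\S\S1.4, 3.6, 3.7]{CTS} and \cite[\S\S6.8, 6.9, 7.5]{GS}.
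\begin{enumerate}
\item[(R1)] A class lies in $\Br X$ if and only if all of its residues vanish. The residue of $(a,b)_2$ at a point with valuation $v$ is the class of $(-1)^{v(a)v(b)}a^{v(b)}b^{-v(a)}$.
\item[(R2)] Let $Y\to X$ be a finite separable morphism of such curves, and let $Q\in Y$ denote a point above $P$, with ramification index $e_Q$. Then
\begin{align*}
 \partial_Q\circ\Res_{\kk(Y)/\kk(X)}&=e_Q\Res_{\kk(Q)/\kk(P)}\circ\,\partial_P,\\
 \partial_P\circ\Cor_{\kk(Y)/\kk(X)}&=\textstyle\sum_{Q\mapsto P}\Cor_{\kk(Q)/\kk(P)}\circ\,\partial_Q.
\end{align*}
\item[(R3)] (Faddeev) A class in $\Br K(x)$ lies in $\Br K$ if and only if its residues at all finite points $p$ vanish.
\end{enumerate}

The first lemma is a classical property of cyclic extensions (cf.\ \cite{EM}).

\begin{lemma}\label{lem:quadratic}
The image of $\Res\colon\Br F\to\Br E$ is the subgroup fixed by $\iota$. The kernel consists of the classes $(cf,h)_2$ with $h\in F^\times$, and $(cf,h)_2=0$ if and only if $h\in\Norm(E^\times)$.
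\end{lemma}

\begin{proof}
Let $G=\langle\iota\rangle$. By Hilbert's Theorem 90 there is an exact inflation-restriction sequence \cite[\S3.3]{GS}
\[
 0\to\HH^2(G,E^\times)\to\Br F\to(\Br E)^G\to\HH^3(G,E^\times).
\]
As $G$ is cyclic, the last group is isomorphic to $\HH^1(G,E^\times)=0$. The first is $F^\times/\Norm(E^\times)$, embedded by $h\mapsto(cf,h)_2$.
\end{proof}

\begin{lemma}\label{lem:unram}
Let $\calB\in\Br F$ be $2$-primary. Then $\Res\calB\in\Br C$ if and only if
\begin{enumerate}
\item the residue of $\calB$ at each branch point of $\pi$ has order at most $2$;
\item for $p\nmid f$, the residue $\partial_p\calB$ is trivial or is the class of $cf$; and
\item if $C$ is even, the residue $\partial_\infty\calB$ is trivial or is the class of $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply (R1) and (R2). Above a branch point the ramification index is $2$ and the residue field does not change. In the other two cases the index is $1$, and the residue field is extended by a square root of $cf$ or of $c$, respectively. The kernel of restriction to this extension is generated by that square class.
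\end{proof}

\begin{lemma}\label{lem:move}
Every $h\in F^\times$ is a norm from $E$ times a function prime to $f$. Every divisor class in $\Pic C$ contains a good divisor $D$, and the image of $h_D(\alpha)$ in $\LL$ depends only on the class.
\end{lemma}

\begin{proof}
For $p\mid f$, the function $y+p$ vanishes simply at the point above $p$ and is a unit at the other zeros of $y$. Its norm $p^2-cf$ is divisible exactly once by $p$, and not by any other prime factor of $f$. Powers of these functions give the two existence statements. If $D=\divv\varphi$ is good, then $h_D\in K^\times\varphi\,\iota(\varphi)$. Since $\varphi$ and $\iota(\varphi)$ agree at the zeros of $y$, we get $h_D(\alpha)\in K^\times L^{\times2}$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $\ell\in L^\times$, and let $h\in F^\times$ be prime to $f$. The residues of $\Gamma(\ell)$ and $(cf,h)_2$ are as follows.
\begin{equation}\label{eq:table}
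\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & \ p\mid f\ & \ p\nmid f\ & \ \infty\ (C\text{ even})\\\hline
 \Gamma(\ell) & \ell_p & 1 & \Norm_{L/K}(\ell)\\
 (cf,h)_2 & h(\alpha)_p & (cf)^{v_p(h)} & c^{\deg h}
\end{array}
\end{equation}
Consequently, $\Gamma(\ell)-(cf,h)_2\in\Br K$ if and only if $\ell\in h(\alpha)L^{\times2}$ and $h\in K^\times h_D$ for some good divisor $D$.
\end{lemma}

\begin{proof}
The second row is (R1). For $p\mid f$, the symbol $(\ell_p,x-\alpha_p)_2$ on $\PP^1_{\kk(p)}$ has residue $\ell_p$ at $\alpha_p$ and at $\infty$, and no other residues. The point $\alpha_p$ lies above $p$ and has the same residue field, so (R2) gives the first row.

By (R3), the difference of the two classes is constant if and only if the rows agree in the first two columns. Agreement in the first column means that $\ell\in h(\alpha)L^{\times2}$. Agreement in the second means that $v_p(h)$ is even whenever $cf$ is not a square modulo $p$. For a point $P$ of $C$ above $p\nmid f$, we have $h_P=p$ if $cf$ is a square modulo $p$, and $h_P=p^2$ otherwise. So this condition says exactly that $h\in K^\times h_D$ for some good $D$.
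\end{proof}

\section{Generators and relations}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Lemma~\ref{lem:unram} and the first row of \eqref{eq:table}. (If $C$ is odd, then $\infty$ is a branch point and imposes no condition on the $2$-torsion class $\Gamma(\ell)$.)

\emph{The kernel of $\gamma$.}
By Lemmas~\ref{lem:quadratic} and~\ref{lem:move}, $\gamma'(\ell)$ is constant if and only if $\Gamma(\ell)-(cf,h)_2\in\Br K$ for some $h$ prime to $f$. By Lemma~\ref{lem:compare}, this holds if and only if $\ell\in h_D(\alpha)K^\times L^{\times2}$ for some good divisor $D$. Taking $D=0$ shows that $\gamma$ is well defined. Since constant classes are unramified, it also follows that the image of $x-\alpha$ lies in $\LL_c$ and is the kernel of $\gamma$.

\emph{The last map.}
Let $\calA\in\Br C$ with $2\calA$ constant. The part of $\calA$ of odd order is constant, so we may assume that $\calA$ is $2$-primary. By (R2) and (R3), $\Cor\calA\in\Br K$. Hence
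\[
 \iota\calA-\calA=\Res\Cor\calA-2\calA
\]
is constant. It is therefore both fixed and negated by $\iota$, so it is killed by $2$. It depends only on $\calA$ modulo $\Br_0C$, and it vanishes if $\calA=\Res\Gamma(\ell)$.

\emph{The image of $\gamma$.}
Suppose that $\iota\calA=\calA$. By Lemma~\ref{lem:quadratic}, $\calA=\Res\calB$ for some $\calB\in\Br F$, which we may take to be $2$-primary. Let $h$ be the product of those $p\nmid f$ at which $\calB$ ramifies. By Lemma~\ref{lem:unram} and \eqref{eq:table}, the class $\calB-(cf,h)_2$ has no residue at any $p\nmid f$, and its residue at each $p\mid f$ is a square class $\ell_p$. Put $\ell=(\ell_p)_p\in L^\times$. Then
\[
 \calB-(cf,h)_2-\Gamma(\ell)
\]
has no finite residues, so it is constant by (R3). Restricting to $E$ gives $\calA-\gamma'(\ell)\in\Br_0C$. In particular $\gamma'(\ell)$ is unramified, so $\ell$ represents an element of $\LL_c$.
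\end{proof}

\section{Proofs of the remaining theorems}\label{sec:proofs}

\subsection{Proof of Theorems~\ref{thm:C1} and~\ref{thm:local}}
If $(\Br K)[2]=0$, then every element of $\Br K$, and hence of $\Br_0C$, has odd order. So the last group in Theorem~\ref{thm:main} is zero, which proves Theorem~\ref{thm:C1}.

In the situation of Theorem~\ref{thm:local}, choose $b\in\Br K$ with image $\iota\calA-\calA$. Since $\calA$ is constant over $K_v$, the class $b$ vanishes on $C_{K_v}$. Evaluating at a $K_v$-point shows that it vanishes in $\Br K_v$. The map $\Br K\to\bigoplus_v\Br K_v$ is injective by the Albert--Brauer--Hasse--Noether theorem, so $b=0$ and Theorem~\ref{thm:main} applies.\qed

\subsection{Proof of Theorems~\ref{thm:partition} and~\ref{thm:odd}}
We first compare $\LL_1$ with $\LL_c$. This requires no hypothesis on $\Omega$.

\begin{lemma}\label{lem:L1}
The kernel of $\gamma$ on $\LL_1$ is $(x-\alpha)(\Pic^0C)$. If $C$ has a $K$-rational divisor of odd degree, then $\gamma(\LL_1)=\gamma(\LL_c)$.
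\end{lemma}

\begin{proof}
If there is a rational point above $\infty$, then $\LL_1=\LL_c$, and we can change the degree of a divisor at will without changing its image in $\LL$. Otherwise $C$ is even and $c$ is not a square. For a good divisor $D$ we then have $\deg h_D\equiv\deg D\bmod2$. The class $\Gamma(h_D(\alpha))-(cf,h_D)_2$ is constant, so the last column of \eqref{eq:table} shows that $\Norm_{L/K}(h_D(\alpha))\in c^{\deg D}K^{\times2}$. Thus $D$ maps into $\LL_1$ exactly when its degree is even, and in that case subtracting a multiple of $\mm$ makes the degree zero. A divisor of odd degree gives an element of $\ker\gamma$ that generates $\LL_c/\LL_1$.
\end{proof}

We will use two general facts about smooth, projective, geometrically integral curves.
\begin{enumerate}
\item[(P1)] If $C(K)\neq\emptyset$, then $\Pic C=\Pic_C(K)$. If $\Pic^1_C(K)\neq\emptyset$, then $\Pic^0C=J(K)$. See \cite[\S3]{PS}.
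\item[(P2)] For $\calA\in\Br C$, the evaluation map $\sum n_PP\mapsto\sum n_P\Cor_{\kk(P)/K}(\calA|_P)$ from $\Div C$ to $\Br K$, written $D\mapsto\calA(D)$, vanishes on principal divisors. See \cite{Lic} and \cite[Chapter 6]{CTS}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
There is a class $W\in\Pic^1_C(K)$ with $\iota W=W$. If $C$ is odd, take the point above $\infty$. If $C$ is even, the partition $\Omega_1\sqcup\Omega_2$ corresponds to a factorization $f=f_1f_2$ over $\Kbar$, with $f_i$ monic of degree $2k_i+1$. The two divisors $\Omega_i-k_i\mm$ differ by $\divv(y/f_1)$, and we take $W$ to be their common class. Hence $J(K)=\Pic^0C$ by (P1), and Lemma~\ref{lem:L1} gives exactness at $\LL_1$.

Let $K'$ be a copy of $\kk(C)$, regarded as a new field of constants. Then $C(K')\ne\emptyset$, the field $K$ is algebraically closed in $K'$, and a class in $\Br K$ vanishes over $K'$ if and only if it vanishes in $\Br C$. (If $C(K)\neq\emptyset$, then $K'=K$ has these three properties and serves equally well.)

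\emph{Injectivity.}
Let $D$ be a good divisor of degree $0$ with trivial image in $\LL$. Choose $h\in K^\times h_D$ with $h(\alpha)\in L^{\times2}$. By Lemma~\ref{lem:compare} with $\ell=1$, the class $(cf,h)_2$ lies in $\Br K$. It vanishes on $C$, and hence over $K'$. So $h$ is the norm of a function $\varphi$ on $C_{K'}$. The divisor $\pi_*(D-\divv\varphi)$ has degree $0$ and is supported at $\infty$, so it is zero. Therefore $D-\divv\varphi=D'-\iota D'$ for some divisor $D'$ on $C_{K'}$. Put $Z=[D']-(\deg D')W\in J(K')$. As $\iota$ acts on $J$ by $-1$,
\[
 [D]=Z-\iota Z=2Z.
\]
Multiplication by $2$ is finite, so $Z$ is algebraic over $K$. Hence $Z\in J(K)$.

\emph{Surjectivity.}
Let $\calA\in\Br C$ with $2\calA$ constant, and choose $b\in\Br K$ with image $\iota\calA-\calA$. By (P1), $W$ is the class of a divisor $D$ on $C_{K'}$. It has degree $1$ and $\iota D-D$ is principal, so (P2) gives
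\[
 b_{K'}=(\iota\calA-\calA)(D)=\calA(\iota D-D)=0.
\]
Thus $\iota\calA=\calA$, and $\gamma$ is surjective on $\LL_c$ by Theorem~\ref{thm:main}.

By Lemma~\ref{lem:L1}, it remains to find a $K$-rational divisor of odd degree when $\LL_c\ne\LL_1$. In this case $C$ is even, and $c$ is a nonsquare which is a norm from $L$ up to squares. If $f_1\in K[x]$, take $\Omega_1$. Otherwise $f_1$ and $f_2$ are conjugate over a quadratic extension $K(\sqrt d)$, and $L$ is a $K(\sqrt d)$-algebra. So $c$ is the norm of some $e\in K(\sqrt d)\setminus K$. Write $ef_1=u+v\sqrt d$ with $u,v\in K[x]$. Then $cf=u^2-dv^2$, and the equations $v=0$, $y=u$ define a divisor of odd degree $\deg v=\deg f_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $O$ be the point above $\infty$. Theorem~\ref{thm:partition} applies to $\{O\}$ and its complement in $\Omega$, and $\Br C=\Br_0C\oplus\Br^0C$. So we need only check that $\gamma'(\ell)$ vanishes at $O$. On $C_L$, the function $x-\alpha$ differs by a square from $(x-\alpha)x^{\deg f-1}/y^2$, which takes the value $1$ above $O$. Thus $(\ell,x-\alpha)_2$ is unramified with value $0$ along the fiber of $C_L\to C$ over $O$. Corestriction along this finite \'etale map commutes with base change \cite[\S3.8]{CTS}, and the claim follows.
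\end{proof}

\section{Relation to the cohomology of the Jacobian}\label{sec:cohomology}

Creutz and Viray describe $\gamma(\LL_1)$ as a subgroup defined by Galois cohomology. Their description can also be obtained without computing cocycles.

Let $\Lambda\subset\Z^\Omega$ be the group of degree $0$ divisors on $\Cbar$ supported on $\Omega$. Let $s\colon\Z^\Omega\to\kk(\Cbar)^\times$ be the homomorphism sending $\omega$ to $x-x(\omega)$, or to $1$ if $\omega$ lies above $\infty$. Since $\divv s(\omega)=2\omega-\mm$, we have a commutative diagram of Galois modules with exact rows:
\begin{equation}\label{eq:diagram}
\begin{CD}
 0 @>>> \Lambda @>{2}>> \Lambda @>>> \Lambda/2\Lambda @>>> 0\\
 @. @VV{s}V @VVV @VV{\lambda}V @.\\
 0 @>>> \kk(\Cbar)^\times/\Kbar^\times @>{\divv}>> \Div\Cbar @>>> \Pic\Cbar @>>> 0.
\end{CD}
\end{equation}
The usual map $r\colon\Br C\to\HH^1(K,\Pic\Cbar)$ has kernel $\Br_0C$. It sends $\calA\in\Br C\subseteq\HH^2(K,\kk(\Cbar)^\times)$ to the unique class whose coboundary for the bottom row is the image of $\calA$. The map $\lambda$ has image $J[2]$ and kernel of order $2$, and the map $\Upsilon\colon\HH^1(K,J[2])\to(\Br K)[2]$ of \cite{CV} is the coboundary for this extension. The subgroup defined in \cite{CV} from $\ker\Upsilon$ is therefore, as observed in \cite[\S4.1]{CS},
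\[
 \Br_2^\Upsilon C=r^{-1}\bigl(\lambda_*\HH^1(K,\Lambda/2\Lambda)\bigr).
\]

\begin{prop}\label{prop:Upsilon}
The sequence $\Pic^0C\xrightarrow{x-\alpha}\LL_1\xrightarrow{\gamma}\Br_2^\Upsilon C/\Br_0C\to0$ is exact.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:L1}, only the image of $\LL_1$ needs to be identified. Shapiro's lemma identifies $\HH^1(K,(\Z/2)^\Omega)$ with $L^\times/L^{\times2}$, with an extra factor $K^\times/K^{\times2}$ if $C$ is odd. Since $\Lambda/2\Lambda$ is the kernel of the sum $(\Z/2)^\Omega\to\Z/2$, the image of $\HH^1(K,\Lambda/2\Lambda)$ is the kernel of the norm. So as $\xi$ ranges over $\HH^1(K,\Lambda/2\Lambda)$, the class of its $L$-component $\ell$ ranges over $\LL_1$.

Let $\delta\xi\in\HH^2(K,\Lambda)$ be the coboundary of $\xi$ for the top row of \eqref{eq:diagram}. Its image in $\HH^2(K,\Z^\Omega)$ has $L$-component $\delta\chi_\ell\in\HH^2(L,\Z)$, where $\chi_\ell$ is the quadratic character of $\ell$. Under Shapiro's lemma, $s_*$ is cup product with $x-\alpha$ followed by corestriction. As $\delta\chi_\ell\cup(x-\alpha)=(\ell,x-\alpha)_2$, we get $s_*\delta\xi=\gamma'(\ell)$ in $\HH^2(K,\kk(\Cbar)^\times)$. By \eqref{eq:diagram}, this gives $r(\gamma'(\ell))=\lambda_*\xi$.
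\end{proof}

\section{An example}\label{sec:example}

We now justify Remark~\ref{rem:correction}.

\begin{prop}
Let $K=\Q_3$, and let $C$ be the genus $2$ curve
\[
 y^2=-(x^2-3)\bigl((x-1)^2+3\bigr)\bigl((x+1)^2-3\bigr).
\]
Then $\Pic^1C=\emptyset\ne\Pic^1_C(K)$ and $\LL_c/\LL_1$ has order $2$, whereas $\ker(\gamma)/\operatorname{im}(x-\alpha)$ is trivial.
\end{prop}

\begin{proof}
The last assertion is part of Theorem~\ref{thm:main}. We have $c=-1$ and
\[
 L=\Q_3(\sqrt3)\times\Q_3(\sqrt{-3})\times\Q_3(\sqrt3).
\]
The element $(\sqrt3,\sqrt{-3},1)$ has norm $-9$, so $\LL_c\neq\LL_1$. A curve of genus $g$ over a $p$-adic field has a Galois-invariant divisor class of degree $g-1$ \cite[Theorem 7]{Lic}, so $\Pic^1_C(K)\ne\emptyset$.

Let $k/\Q_3$ be an extension of odd degree, with normalized valuation $v$. Then $v(3)$ is odd and $-1\notin k^{\times2}$. In particular there is no $k$-point above $\infty$. For $t\in k$ and $a\in\{0,1,-1\}$, the element $(t-a)^2\pm3$ is a nonzero square if $2v(t-a)<v(3)$, and has odd valuation otherwise. The second case occurs for at most one $a$. Hence $-f(t)$ is either minus a nonzero square or of odd valuation. So $C(k)=\emptyset$, and $C$ has no divisor of odd degree.
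\end{proof}

\begin{remark}
For this curve one can check, independently of Theorem~\ref{thm:main}, that $\gamma$ kills no element of $\LL_c\setminus\LL_1$. There is a closed point $P$ of degree $2$ with $x(P)=1+\sqrt3$, and $h_P(\alpha)=(\alpha-1)^2-3$ equals $(1,-1,1)$ modulo squares. If $\ell$ has norm $-1$ modulo squares, then its second component has odd valuation. By the projection formula,
\[
 \gamma'(\ell)(P)=\Cor_{L/K}\bigl((\ell,h_P(\alpha))_2\bigr)\neq0.
\]
The same formula gives $0$ on the divisor $\pi^*(0)$, which also has degree $2$. So $\gamma'(\ell)$ is not constant.
\end{remark}

\end{document}
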